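\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rcv}{\hat R_{\mathrm{cv}}}
\newcommand{\Rav}{\hat R^{\mathrm{average}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Asymptotics of Cross-Validation without Stability}
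\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Central limit theorems for the cross-validated risk are usually proved by assuming that the learning algorithm is stable. We show that normality is governed by a different property, which we call self-averaging: the covariance between the losses of two models trained on overlapping samples concentrates around its mean. For a fixed number of folds, and with no stability assumption, self-averaging is necessary and sufficient for the fold errors of repeated cross-validation to be jointly asymptotically normal. For an arbitrary number of folds, including leave-one-out, we prove central limit theorems around both the average risk of the fitted models and the expected risk. They need one further tail condition, which is automatic when the number of folds is bounded and cannot be removed when it is not. For a fixed number of folds we also give confidence intervals for the first target. The results apply to strongly convex regularized risk minimizers in any dimension, and to leave-one-out for ridge regression when the dimension is proportional to the sample size.
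\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ observations, let $f$ be an algorithm that turns a training sample into a model, and let $\calL$ be a loss. Given the training data, the error of the model on a held-out set is an average of independent terms, and its limit theory is classical. $K$-fold cross-validation averages $K$ such errors. Every observation is used once for testing and $K-1$ times for training, so these errors are dependent, and their average need not be asymptotically normal.

Austern and Zhou \cite{AZ} proved that it is, provided that replacing one training point changes the loss by $o(n^{-1/2})$ and that some higher-order stability conditions hold. Under such conditions the centered loss of the fitted model is asymptotically a deterministic function of the test point, and the cross-validated risk is close to a sum of independent variables. This is no longer true when the dimension is comparable to $n$, or when the algorithm chooses among many nearly tied candidates. Both normal and non-normal limits then occur.

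In this paper we identify what separates the two behaviors. View the centered loss of a fitted model as a random vector in $L^2(P)$, where $P$ is the law of an observation. Stability forces this vector to be nearly deterministic. We ask only that the \emph{inner product} of two such vectors, computed from overlapping training sets, be nearly deterministic. The vectors themselves may change completely when a single observation is replaced.

For fixed $K$, Theorem~\ref{thm:iff} shows that this condition is equivalent to the joint asymptotic normality of the fold errors over different partitions of the sample. Theorem~\ref{thm:clt} gives central limit theorems for the cross-validated risk, for every sequence $K_n$ and for both centerings considered in \cite{AZ}. For folds of equal size it contains the central limit theorems for cross-validation of that paper. Section~\ref{sec:variance} estimates the asymptotic variance, which now includes a covariance between folds. Section~\ref{sec:examples} verifies the hypotheses in examples and shows that they are sharp. Our theorems are qualitative: we do not obtain a Berry--Esseen rate in this generality.

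\subsection{Related work}

Write $\gamma_n$ for the mean square change in the centered loss when one training point is replaced, the loss being scaled to have variance of order one. Bayle, Bayle, Janson and Mackey \cite{BBJM} showed that $n\gamma_n\to0$ suffices for the randomly centered limit theorem. They also gave a second condition which, as in \cite{DvdL}, asks the loss to converge to a deterministic function. Lei \cite{Lei} weakened the assumptions of \cite{AZ} for the deterministic centering. These results all rest on a linear approximation, which can fail even when two stable algorithms are compared \cite{BJM}.

The closest work is that of Fava \cite{Fava}, who proves a randomly centered limit theorem in which the folds remain correlated, together with a rate and a variance estimator. For two folds he assumes a locality condition and a stability condition, which at its weakest is $\sqrt n\,\gamma_n\to0$. For bounded $K$ we need no stability at all, and we obtain a converse and the deterministic centering. For a single partition neither result contains the other; see Remark~\ref{rem:single} and Section~\ref{sec:selection}. O'Connell and Speiser \cite{OS} derive an exact variance identity from the Hoeffding decomposition, which is closely related to our Lemma~\ref{lem:moments}, and give a sufficient condition for normality. He and Yan \cite{HY} compute non-normal limits for rules that depend on finitely many sample moments. For regularized linear models in high dimension, \cite{RZM} bounds the error of leave-one-out, and \cite{BHT} documents the undercoverage of the usual intervals.

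The proofs use several ideas from elsewhere. Concentration of an inner product under partial resampling also drives Chatterjee's normal approximation \cite{Cha}, where the vectors are discrete gradients of the statistic. We use the box inequality of \cite{BNS,Gowers}, martingales built from Hoeffding components as in \cite{dJ}, and a filtration of exchangeable $\sigma$-fields as in \cite{Weber}. The words ``overlap'' and ``self-averaging'', and the perturbation argument behind Proposition~\ref{prop:erm}, come from the theory of spin glasses \cite{Tal}.

\section{Main results}

\subsection{Notation and preliminaries}

Every object may depend on $n$, and we usually omit this index. Let $X_0,X_1,\dots$ be i.i.d.\ with law $P$ on a Borel space. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(P)$, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $|\cdot|$ for the Euclidean norm or the cardinality. The number of folds $K=K_n\ge2$ divides $n$. The folds $B_1,\dots,B_K$ partition $[n]=\{1,\dots,n\}$ and have size $b=n/K$. The training sets $A_k=[n]\setminus B_k$ have size $m=n-b$.

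We assume that the loss is square integrable. For a set $A$ of $m$ positive integers, put
\[
R(A)=\int\calL(x,f(X_A))\,dP(x),\qquad h_A(x)=\calL(x,f(X_A))-R(A).
\]
The cross-validated risk and its two possible targets are
\[
\Rcv=\frac1n\sum_{k\le K}\sum_{i\in B_k}\calL(X_i,f(X_{A_k})),\qquad
\Rav=\frac1K\sum_{k\le K}R(A_k),\qquad \overline R=\EE R(A_1).
\]

A \emph{split} is a pair $(A,B)$ of disjoint subsets of $[n]$ with $|A|=m$. Its \emph{error} is
\[
H(A,B)=n^{-1/2}\sum_{i\in B}h_A(X_i),
\]
and we call this a \emph{fold error} when $B=[n]\setminus A$. A family of a fixed number of splits is \emph{regular} if, for some $\eta>0$ and all large $n$, each nonempty cell of the partition of $[n]$ generated by its sets has at least $\eta n$ elements. For fixed $K$, the folds of one partition form a regular family. So do the folds of finitely many independent random partitions, with probability tending to one.

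Centered random vectors $W_n$ with bounded covariances are \emph{asymptotically normal} if $d_W(W_n,\calN(0,\Cov W_n))\to0$, where $d_W$ is the Wasserstein-1 distance. Real variables $Q_n$ \emph{concentrate} if $\EE|Q_n-\EE Q_n|\to0$.

\begin{definition}
A \emph{profile} of order $m$ is a square integrable function $u(x;x_1,\dots,x_m)$ that is symmetric in $x_1,\dots,x_m$ and has $P$-mean zero in $x$. Write $u_A=u(\cdot\,;X_A)$. We call $\ip{u_A}{u_{A'}}$ an \emph{overlap}; its law depends only on $|A\cap A'|$. A sequence of profiles is \emph{self-averaging} if
\begin{itemize}
\item[(S1)] the variables $u_A(X_0)^2$ are uniformly integrable, and
\item[(S2)] for every $\eta>0$, the overlap concentrates uniformly over the pairs with $A=A'$ or $|A\setminus A'|\ge\eta b$.
\end{itemize}
\end{definition}

For a symmetric algorithm $h$ is a profile, and its overlap is the covariance, over a fresh test point, of the losses of two fitted models. The fluctuations of the risk are described by a second profile, of order $m-1$:
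\[
g_A(x)=n\Bigl(R(X_A,x)-\int R(X_A,x')\,dP(x')\Bigr),
\]
where $R(X_A,x)$ is the risk of the model trained on $X_A$ and $x$.

We also need the Hoeffding decomposition of a profile. For $|I|\le m$ let $u_I=\EE[u_A\mid X_I]$, where $A\supset I$, and let $\hat u_S=\sum_{I\subset S}(-1)^{|S\setminus I|}u_I$. By symmetry neither depends on $A$. We have $u_A=\sum_{S\subset A}\hat u_S$, and the \emph{weight} of degree $d$ is
\[
w_d=\binom md\,\EE\|\hat u_S\|^2,\qquad |S|=d .
\]
Unless stated otherwise the weights are those of $h$. Then $\gamma_n=\frac2m\sum_d d\,w_d$. Finally, for $i\in B_1$ and $j\in B_2$, set
\[
\sigma_n^2=\EE\|h_A\|^2=\sum_dw_d,\qquad \tau_n=m\,\EE\bigl[h_{A_1}(X_i)\,h_{A_2}(X_j)\bigr],\qquad \bar\sigma^2=\sup_n\sigma_n^2 .
\]

\subsection{Statement of the theorems}

The results refer to the following hypotheses.
\begin{itemize}
\item[$H_0$.] The algorithm is symmetric in its training points.
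\item[$H_1$.] The profile $h$ satisfies (S1).
\item[$H_2$.] The profile $h$ satisfies (S2).
\item[$H_3$.] $\displaystyle\lim_{D\to\infty}\limsup_{n\to\infty}\sum_{d>D}d\,e^{-d/K_n}\,w_d=0$.
\item[$H_4$.] The profile $g$ is self-averaging.
\end{itemize}
When $K_n$ is bounded, $H_3$ follows from $H_1$.

\begin{theorem}\label{thm:iff}
Let $K$ be fixed, and suppose that $H_0$ and $H_1$ hold. The following are equivalent.
\begin{itemize}
\item[(a)] $H_2$ holds.
\item[(b)] Every regular family of fold errors is jointly asymptotically normal.
\item[(c)] The errors of every regular family of splits are jointly asymptotically normal.
\end{itemize}
If (a) and $H_4$ hold, then (c) remains true when the variables $\sqrt n\,(R(A)-\overline R)$, for the training sets $A$ of the family, are added to the vector.
\end{theorem}

\begin{theorem}\label{thm:clt}
Let $(K_n)$ be any sequence, and suppose that $H_0$--$H_3$ hold. Then $\sigma_n^2+\tau_n$ is bounded and
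\[
d_W\Bigl(\sqrt n\,\bigl(\Rcv-\Rav\bigr),\ \calN(0,\sigma_n^2+\tau_n)\Bigr)\to0 .
\]
If $H_4$ also holds, then $\sigma_{\mathrm{cv}}^2=n\Var\Rcv$ is bounded and
\[
d_W\Bigl(\sqrt n\,\bigl(\Rcv-\overline R\bigr),\ \calN(0,\sigma_{\mathrm{cv}}^2)\Bigr)\to0 .
\]
\end{theorem}

\begin{remark}\label{rem:stable}
If $n\gamma_n\to0$, then $\sum_d d\,w_d\to0$. So $h_A$ is asymptotically equal to the deterministic function $\hat h_\emptyset$, and $H_2$ and $H_3$ hold with $\tau_n\to0$. This covers \cite[Theorem~1]{AZ} and, for symmetric algorithms, the loss stability theorem of \cite{BBJM}. The additional hypothesis of \cite[Theorem~3]{AZ} says that $g$ is bounded in $L^4$ and is stable in the same sense, which gives $H_4$.

Hypothesis $H_3$ also holds whenever the second differences of the loss, in two distinct training points, are $O(1/n)$ in $L^2$. Indeed the mean square second difference of $h$ equals $4\sum_d\frac{d(d-1)}{m(m-1)}w_d$, so that $\sum_d d(d-1)w_d$ is then bounded.
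\end{remark}

\begin{remark}
The term $\tau_n$ need not vanish. Take $P=\calN(0,I_n)$, let $f$ be the sample mean, and let $\calL(x,\theta)=x^\top\theta$. Then $H_0$--$H_3$ hold and $\tau_n=\sigma_n^2=n/m$. An interval that treats the folds as independent is too short by a factor $\sqrt2$, whatever $K_n$ is.
\end{remark}

\begin{remark}\label{rem:single}
The converse in Theorem~\ref{thm:iff} has to involve several partitions. Take $P=\calN(0,I_3)$, $f(X_A)=m^{-1/2}\sum_{j\in A}X_j^{(3)}$ and $\calL(x,\theta)=x^{(1)}\cos\theta+x^{(2)}\sin\theta$. Conditioning on the third coordinates shows that the fold errors of one partition are exactly normal. Yet the overlap $\cos(f(X_A)-f(X_{A'}))$ does not concentrate. For $K=2$ this example satisfies the conditions of \cite{Fava}.
\end{remark}

\section{Variance estimation and confidence intervals}\label{sec:variance}

In this section $K$ is fixed and the target is $\Rav$. Let $\hat\sigma^2$ be the average over the folds of the sample variance of the held-out losses, as in \cite{AZ}. We estimate $\tau_n$ by multiplying two contrasts in which the roles of training and testing are exchanged. A related device appears in \cite{Fava}, where the concentration of the estimator is an additional assumption.

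Fix $0<\eta\le1/(4K)$ and let $s=\lfloor\eta n\rfloor$. Choose uniformly at random four disjoint sets $F,F',G,G'\subset[n]$ of size $s$, and two sets $I_1,I_2$ of size $m-s$ whose union is the rest of $[n]$. Put
\begin{align*}
\Delta_1&=H(I_1\cup G,F)-H(I_1\cup G,F')-H(I_1\cup G',F)+H(I_1\cup G',F'),\\
\Delta_2&=H(I_2\cup F,G)-H(I_2\cup F,G')-H(I_2\cup F',G)+H(I_2\cup F',G').
\end{align*}
The unknown risks cancel, so these can be computed from four fits. Repeat the random choice $M$ times independently and set
\[
\hat S^2=\hat\sigma^2+\frac{mn}{4s^2M}\sum_{l\le M}\Delta_1^{(l)}\Delta_2^{(l)} .
\]

\begin{prop}\label{prop:variance}
Suppose that $H_0$--$H_2$ hold. There is a constant $C_K$, depending only on $K$, such that for all $\epsilon>0$
\[
\limsup_{n\to\infty}\PP\bigl(|\hat S^2-\sigma_n^2-\tau_n|>\epsilon\bigr)\le\frac{C_K\bar\sigma^4}{\epsilon^2}\Bigl(\eta^2+\frac1{M\eta^2}\Bigr).
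\]
\end{prop}

Hence $\hat S^2$ is consistent if $\eta\to0$ and $M\eta^2\to\infty$ slowly enough. If moreover $\liminf(\sigma_n^2+\tau_n)>0$, the interval $\Rcv\pm z_{1-\alpha/2}\,\hat S/\sqrt n$ covers $\Rav$ with probability tending to $1-\alpha$. We do not treat variance estimation for growing $K_n$ or for the target $\overline R$.

\section{Examples}\label{sec:examples}

\subsection{Bounded losses}

For training sets $A,A'$ that differ in one index, let
\[
\beta=\int\bigl|\calL(x,f(X_A))-\calL(x,f(X_{A'}))\bigr|\,dP(x).
\]

\begin{prop}\label{prop:bounded}
If $H_0$ holds, $|\calL|\le1$ and $n\,\EE\beta^2\to0$, then $H_1$ and $H_2$ hold.
\end{prop}

\begin{proof}
We have $|h|\le2$, and $h$ is centered. So replacing one observation changes an overlap by at most $2(\beta'+\beta'')$, where each of $\beta',\beta''$ is zero or has the law of $\beta$. By the Efron--Stein inequality the variance of the overlap is $O(n\,\EE\beta^2)$.
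\end{proof}

For binary classification with the $0$--$1$ loss, $\beta$ is the probability that the two classifiers disagree. The first-order stability condition of \cite{AZ} reads $n\,\EE\beta\to0$. For bounded $K$, the tolerated order of $\beta$ thus rises from $o(1/n)$ to $o(1/\sqrt n)$.

\subsection{Example: regularized risk minimization in any dimension}

Let $X=(z,y)\in\RR^p\times\RR$, with $p=p_n$ arbitrary, and consider
\[
\hat\theta_A=\argmin_{\theta\in\RR^p}\ \frac1m\sum_{i\in A}\ell(y_i,z_i^\top\theta)+\frac\lambda2|\theta|^2+\Omega(\theta),
\qquad \calL(x,\theta)=\phi(y,z^\top\theta).
\]
Here $\lambda>0$ and $\phi$ are fixed. The functions $\ell(y,\cdot)$ and $\Omega$ are finite, nonnegative and convex, and $\Omega(0)=0$. We assume that, for a fixed $C$,
\[
\ell(y,t)\le C(1+y^2+t^2),\qquad \EE y^8\le C,\qquad \EE(z^\top\theta)^8\le C|\theta|^8\quad\text{for all }\theta .
\]

\begin{prop}\label{prop:erm}
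Hypotheses $H_0$--$H_2$ hold in each of the following cases.
\begin{itemize}
\item[(i)] $\phi$ is continuous and $|\phi(y,t)|\le C(1+y^2+t^2)$.
\item[(ii)] $y\in\{\pm1\}$, $\phi(y,t)=\one\{yt\le0\}$, and $\lim_{\epsilon\to0}\limsup_n\PP(|z_0^\top\hat\theta_A|\le\epsilon)=0$.
\end{itemize}
\end{prop}

This covers the elastic net and ridge-penalized support vector, logistic and quantile regression. It needs no smoothness, no model for $y$ and no relation between $p$ and $n$. For fixed $K$, it yields the first limit in Theorem~\ref{thm:clt} and the intervals of Section~\ref{sec:variance}.

\subsection{Example: ridge regression}

\begin{prop}\label{prop:ridge}
In the setting above, let $\Omega=0$ and $\ell(y,t)=\phi(y,t)=(y-t)^2$. Suppose that $p\le Cn$ and that $(z,y)\sim\calN(0,\Gamma)$ with $\|\Gamma\|_{\mathrm{op}}\le C$. Then $H_0$--$H_4$ hold for every sequence $(K_n)$.
\end{prop}

In particular, the leave-one-out risk is asymptotically normal around both targets when $p$ is proportional to $n$.

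\subsection{Example: selection without any stability}\label{sec:selection}

Let $K$ be fixed and $P=\calN(0,I_p)$, with $p\to\infty$. Let $f(X_A)$ be the index of the largest coordinate of $G_A=m^{-1/2}\sum_{i\in A}X_i$, and let $\calL(x,j)=x^{(j)}$. The overlap is the indicator of the event $f(X_A)=f(X_{A'})$. On this event
\[
\max_j\,(G_A+G_{A'})^{(j)}=\max_jG_A^{(j)}+\max_jG_{A'}^{(j)} .
\]
Divided by $\sqrt{2\log p}$, the right side tends to $2$ in probability, and the left side is $(2+2|A\cap A'|/m)^{1/2}+o_P(1)$. The event therefore has vanishing probability when $|A\setminus A'|\ge\eta b$. The risk is zero, so $H_0$--$H_4$ hold.

The same argument, with $n$ fixed and $p\to\infty$, applies when $|A\setminus A'|=1$. If $p_n$ grows fast enough, replacing one observation therefore changes the selected index with probability tending to one, and $\gamma_n\to2$.

\subsection{Counter-examples and sharpness of the conditions}

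In Proposition~\ref{prop:bounded} one cannot assume only that $n\,\EE\beta^2$ is bounded. Let $P$ be uniform on $\{\pm1\}^2$, $f(X_A)=m^{-1/2}\sum_{j\in A}X_j^{(2)}$ and $\calL(x,\theta)=x^{(1)}\sin\theta$. Then $\beta\le2m^{-1/2}$. For fixed $K$, conditioning on the second coordinates shows that $\sqrt n\,\Rcv$ converges to a nontrivial scale mixture of normal laws.

One might hope that self-averaging alone suffices for every $(K_n)$. This fails for every sequence $K_n\to\infty$.

\begin{prop}\label{prop:counter}
Let $K\to\infty$, $\omega\to\infty$ and $a\to0$, with $a\omega e^{-\omega^2/(2K)}\to1$. Take $P=\calN(0,I_2)$,
\[
f(X_A)=n^{-1/2}\sum_{j\in A}X_j^{(2)},\qquad \calL(x,\theta)=x^{(1)}+a\,x^{(2)}\sin(\omega\theta).
\]
Then $H_0$, $H_1$, $H_2$ and $H_4$ hold, and both targets are zero. However, $\sqrt n\,\Rcv$ converges in law to the non-normal variable $Z+\cos\Theta$, where $Z\sim\calN(0,1)$ and $\Theta$ is independent of $Z$ and uniform on $[0,2\pi]$. Moreover:
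\begin{itemize}
\item[(i)] if $\omega=1/a=K^{1/4}$, then $\sum_d d\,w_d\le1$;
\item[(ii)] if $K\log K=o(n)$, $\omega^2=\frac12K\log K$ and $a=K^{1/4}/\omega$, then $\sum_d d\,e^{-cd/K}w_d\to0$ for every $c>1$.
\end{itemize}
\end{prop}

By (i), $H_3$ cannot be replaced by boundedness of the sum, or by $n\gamma_n=O(1)$. By (ii), the constant in its exponent is optimal.

\section{Proofs}

\subsection{Preliminary results}

We use the Efron--Stein and Gaussian Poincar\'e inequalities \cite{BLM}, and two further known results.

\medskip\noindent\textbf{Martingale central limit theorem} \cite[Theorem~3.2 and the remark following it]{HH}. Let $(\xi_{n,k})_{k\ge1}$ be martingale differences for filtrations $(\calG_{n,k})_{k\ge0}$. If $\EE\max_k\xi_{n,k}^2\to0$ and $\sum_k\xi_{n,k}^2\to s^2$ in probability, with $s$ constant, then $\sum_k\xi_{n,k}\to\calN(0,s^2)$ in law.

Let $Y_n$ be real and $\calG_{n,0}$-measurable, with $|Y_n|\le1$. The hypotheses persist under the density proportional to $2+Y_n$. Hence
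\begin{equation}\label{eq:mixing}
\EE\bigl[Y_ne^{\ii t\sum_k\xi_{n,k}}\bigr]-\EE[Y_n]\,e^{-t^2s^2/2}\to0 .
\end{equation}

\noindent\textbf{Box inequality} \cite{BNS,Gowers}. Let $Y_1,\dots,Y_k$ be independent, and let $Y_l^0,Y_l^1$ be independent copies of them. Let $\Psi$ be real and bounded. For each $l$, let $G_l$ be a complex function of $(Y_1,\dots,Y_k)$ that does not depend on $Y_l$ and satisfies $|G_l|\le1$. Then $k$ applications of Cauchy--Schwarz give
\begin{equation}\label{eq:box}
\Bigl|\EE\,\Psi(Y_1,\dots,Y_k)\prod_lG_l\Bigr|^{2^k}\le\EE\prod_{\omega\in\{0,1\}^k}\Psi(Y_1^{\omega_1},\dots,Y_k^{\omega_k}).
\end{equation}

For a centered variable $W$ put $\delta(W)=|\EE e^{\ii W}-e^{-\Var(W)/2}|$. Then $|\delta(W)-\delta(W')|\le2\|W-W'\|_2$. Centered vectors $W_n$ with bounded covariances are asymptotically normal if and only if $\delta(t^\top W_n)\to0$ for every $t$. We pass to subsequences freely. We also use that squares are uniformly integrable when variables converge in law together with their second moments.

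In the next four lemmas $u$ is a profile of order $m$ with weights $w_d$, and $H^u$ is defined like $H$. For $g$, read $m-1$ in place of $m$. We often use the bound $\binom rd/\binom md\le(r/m)^d$ for $r\le m$.

\begin{lemma}\label{lem:moments}
\begin{itemize}
\item[(i)] For real numbers $\lambda_{i,S}$ indexed by pairs with $i\notin S$,
\[
\Var\sum_{i,S}\lambda_{i,S}\,\hat u_S(X_i)\le\sum_{i,S}(|S|+1)\,\lambda_{i,S}^2\,\EE\|\hat u_S\|^2 .
\]
\item[(ii)] If $|A\cap A'|=r$, then $\EE\ip{u_A}{u_{A'}}=q(r):=\sum_dw_d\binom rd/\binom md$, and
\[
\EE\bigl[H^u(A,B)H^u(A',B')\bigr]=\frac{|B\cap B'|}n\,q(r)+\frac{|B\cap A'|\,|B'\cap A|}n\,\kappa(r).
\]
Here $m\kappa(r)=\sum_{d\ge1}d\,\kappa_d\binom r{d-1}/\binom{m-1}{d-1}$ for some numbers $\kappa_d$ with $|\kappa_d|\le w_d$.
\item[(iii)] For every $\mathcal K\subset[K]$,
\[
\Bigl|\Var\sum_{k\in\mathcal K}H^u(A_k,B_k)-\frac{|\mathcal K|}K\,\EE\|u_A\|^2\Bigr|\le e^2\sum_dd\,e^{-d/K}w_d .
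\]
\end{itemize}
\end{lemma}

\begin{proof}
The variable $\hat u_S(X_i)$ depends only on $X_{S\cup\{i\}}$ and has mean zero in each of these observations. So terms with different sets $S\cup\{i\}$ are orthogonal. At most $|S|+1$ terms share a set, which gives (i).

For (ii), expand both factors. The pairs with a common test point give the first term. Distinct test points $i\in B$ and $j\in B'$ contribute only if $i\in A'$ and $j\in A$, and then only through the products $\hat u_{S\cup\{j\}}(X_i)\,\hat u_{S\cup\{i\}}(X_j)$ with $S\subset A\cap A'$. Write the mean of such a product as $\kappa_d/\binom md$, where $d=|S|+1$. Cauchy--Schwarz gives $|\kappa_d|\le w_d$.

By (ii), the left side of (iii) is at most $m|\kappa(m-b)|$. Finally,
\[
\binom{m-b}{d-1}\Big/\binom{m-1}{d-1}\le e^{-(d-1)(b-1)/m}\le e^{2-d/K}.\qedhere
\]
\end{proof}

In particular $\tau_n=m\kappa(m-b)$, and $\sqrt n(\Rcv-\Rav)=\sum_kH(A_k,B_k)$ has variance $\sigma_n^2+\tau_n$. This is bounded under $H_1$ and $H_3$.

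\begin{lemma}\label{lem:cond}
Let $v$ be a random centered element of $L^2(P)$, independent of $X_0$ and $X_F$, such that $v(X_0)^2$ is uniformly integrable. If $s\to\infty$ and $|F|\le s$, then
\[
\EE\Bigl[\exp\Bigl(\ii s^{-1/2}\sum_{i\in F}v(X_i)\Bigr)\Bigm|v\Bigr]-\exp\Bigl(-\frac{|F|}{2s}\|v\|^2\Bigr)\to0\quad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Both terms are $|F|$-th powers of numbers of modulus at most one. Comparing these numbers with $1-\|v\|^2/(2s)$ bounds the difference by
\[
\int v^2\min(1,|v|s^{-1/2})\,dP+\|v\|^2\min(1,\|v\|^2/s).
\]
The mean of this bound tends to zero by uniform integrability.
\end{proof}

Self-averaging is preserved by approximation: $u$ is self-averaging if, for each $\epsilon>0$, some self-averaging profile is within $\epsilon$ of it in $L^2$ for all large $n$. We write $u^{=d}$ and $u^{>D}$ for the profiles obtained by keeping only the components $\hat u_S$ with $|S|=d$, respectively $|S|>D$.

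\begin{lemma}\label{lem:closure}
Let $u$ be self-averaging.
\begin{itemize}
\item[(i)] Let $v=\sum_I\lambda_Iu_I$ and $v'=\sum_I\lambda'_Iu_I$, with $\sum_I(|\lambda_I|+|\lambda'_I|)$ bounded. Suppose that, for a fixed $\eta>0$, every pair with $\lambda_I\lambda'_{I'}\ne0$ has $|I\cap I'|=m$ or $|I\cap I'|\le m-\eta b$. Then $v(X_0)^2$ is uniformly integrable and $\ip v{v'}$ concentrates.
\item[(ii)] For fixed $d$ and $D$, the profiles $u^{=d}$ and $u^{>D}$ are self-averaging.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Complete $I$ and $I'$ to sets $A$ and $A'$ of size $m$, using distinct new indices. Then $|A\cap A'|=|I\cap I'|$ and $\ip{u_I}{u_{I'}}=\EE[\ip{u_A}{u_{A'}}\mid X_{I\cup I'}]$. Both claims follow from Jensen's inequality and linearity.

(ii) For $j\ge0$, average $u_I$ over the subsets $I\subset A$ of size $r=\lfloor2^{-j}m\rfloor$. This multiplies the components of degree $d$ by $\binom rd/\binom md$, which tends to $2^{-jd}$ uniformly in $d$. By (i), any fixed linear combination of these averages is self-averaging. Its multiplier tends uniformly to $\pi(2^{-d})$, where $\pi$ is an arbitrary polynomial. The indicator of a finite or cofinite set of degrees is a continuous function of $2^{-d}$ on the compact set $\{2^{-d}:d\ge0\}\cup\{0\}$. The Weierstrass theorem and approximation finish the proof.
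\end{proof}

\subsection{Block components}

Consider a fixed number of disjoint blocks $F_l\subset[n]$, each of size at least $\eta n$. For a set $U$ of block labels write $F(U)=\bigcup_{l\in U}F_l$. Call $U$ \emph{admissible} if $|F(U)|=m$ or $|F(U)|\le m-\eta n$. For such a $U$ and $j\notin U$, define
\[
u_{[U]}=\sum_{U'\subset U}(-1)^{|U\setminus U'|}u_{F(U')},\qquad \xi^u_{j,U}=n^{-1/2}\sum_{i\in F_j}u_{[U]}(X_i).
\]
Thus $u_{[U]}$ is the sum of the $\hat u_S$ over the sets $S\subset F(U)$ that meet every block of $U$. We call $\xi^u_{j,U}$ a \emph{block component}, and $U\cup\{j\}$ its \emph{support}. The next lemma turns concentration of overlaps into independence.

\begin{lemma}\label{lem:indep}
Let $u$ be self-averaging, let $\xi=\xi^u_{j,U}$, and suppose that $\Var\xi\to s^2$. Let $Y$ be a random vector of fixed dimension. Suppose that each coordinate of $Y$ is a function of the observations outside some block of $U\cup\{j\}$; the block may depend on the coordinate. If $(\xi,Y)$ converges in law to $(\zeta,Y_\infty)$, then $\zeta\sim\calN(0,s^2)$ and $\zeta$ is independent of $Y_\infty$.
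\end{lemma}

\begin{proof}
Take two independent copies of the observations in each block of the support. For $\omega\in\{0,1\}^{U\cup\{j\}}$, let $\xi^\omega$ be computed from the copies selected by $\omega$. These variables involve $2^{|U|}$ versions of $u_{[U]}$. Distinct versions are sums over disjoint collections of sets $S$, so their inner products have mean zero. By Lemma~\ref{lem:closure}(i), all the inner products concentrate.

Condition on the copies of the blocks of $U$, and apply Lemma~\ref{lem:cond} to each of the two copies of $F_j$. It follows that the $\xi^\omega$ converge jointly to \emph{independent} $\calN(0,s^2)$ variables.

Let $\psi$ be real, bounded and continuous, with $\EE\psi(\zeta)=0$. Grouping the coordinates of $Y$ according to a block that they omit, write $e^{\ii t^\top Y}=\prod_{l\in U\cup\{j\}}G_l$, where $|G_l|=1$ and $G_l$ does not depend on $X_{F_l}$. Apply \eqref{eq:box} conditionally on the observations outside the support. This gives
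\[
\bigl|\EE\,\psi(\xi)e^{\ii t^\top Y}\bigr|^{2^{|U|+1}}\le\EE\prod_\omega\psi(\xi^\omega)\to0 .
\]
Hence $\EE\,\psi(\zeta)e^{\ii t^\top Y_\infty}=0$ for all such $\psi$ and all $t$.
\end{proof}

\begin{lemma}\label{lem:core}
Fix $D$, $\Lambda$ and $\eta>0$. Let $h$ and $g$ be self-averaging, and let $[n]$ be partitioned into cells of size at least $\eta n$. Let
\[
W=n^{-1/2}\sum_{u\in\{h,g\}}\ \sum_{i\in[n]}\ \sum_{S\subset[n]\setminus\{i\},\,|S|\le D}\lambda^u_{i,S}\,\hat u_S(X_i),
\]
where $|\lambda^u_{i,S}|\le\Lambda$ and the coefficients are invariant under permutations within cells. Cut each cell into $N$ blocks whose sizes differ by at most one. Let $W_N'$ be a linear combination, with coefficients bounded by $\Lambda$, of block components of $h^{>D}$ whose supports are distinct and have more than $D+1$ elements. Then
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\delta(W+W_N')=0 .
\]
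\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $n$ or $N$, and $n$ is large compared with $N$.

\emph{Step 1: reduction to block components.} For $|S|=d\le D$ we have $\EE\|\hat u_S\|^2\le Cn^{-d}$, and each block has at most $2n/N$ elements. Delete from $W$ the terms in which two points of $S\cup\{i\}$ lie in the same block. For each $i$ and $d$ there are at most $Cn^d/N$ such sets $S$. By Lemma~\ref{lem:moments}(i), the deletion costs at most $CN^{-1/2}$ in $L^2$. By invariance, what remains is a linear combination, with coefficients bounded by $\Lambda$, of the block components $\xi_{j,U}$ of $h^{=d}$ and $g^{=d}$ with $|U|=d\le D$. These sets $U$ are admissible for large $N$, and $\Var\xi_{j,U}\le CN^{-d-1}$. We call these components \emph{low}, and those in $W'_N$ \emph{high}.

\emph{Step 2: the limit in $n$.} Fix $N$. Take a subsequence that attains the upper limit and along which the coefficients, the variances and the joint law of all the components converge. By Lemmas~\ref{lem:closure}(ii) and~\ref{lem:indep}, each limit variable is centered normal, and it is independent of the collection of all limit variables whose support does not contain its own. The squares of the components are uniformly integrable, so covariances converge, and so does $\delta$.

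Remove the high variables one at a time, in decreasing order of the size of the support. Each is independent of everything that remains. So their sum is normal and independent of the sum $L_N$ of the low variables, and the limit of $\delta$ is at most $\delta(L_N)$.

\emph{Step 3: the limit in $N$.} Write $L_N=\sum_VZ_V$, where $Z_V$ collects the low terms with support $V$, and list the supports in increasing order of size. No support contains a later one. By Step 2, the $Z_V$ are therefore martingale differences for the filtration generated by the limit variables in this order.

Each $Z_V$ is a sum of at most $2(D+1)$ normal variables, so $\EE Z_V^4\le CN^{-2|V|}$. Moreover $Z_V$ and $Z_{V'}$ are independent when $V\cap V'=\emptyset$. There are at most $CN^k$ supports of size $k$, and at most $CN^{k+k'-1}$ intersecting pairs of sizes $k$ and $k'$. Hence
\[
\Var L_N=\sum_V\EE Z_V^2\le C,\qquad \sum_V\EE Z_V^4\le\frac CN,\qquad \Var\sum_VZ_V^2\le\frac CN .
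\]
The martingale central limit theorem, along subsequences on which $\Var L_N$ converges, gives $\delta(L_N)\to0$.
\end{proof}

We will apply this lemma to the risk as follows. Put $V(A)=\sqrt n\,(R(A)-\overline R)$. By the definition of $g$, the Hoeffding component of $V(A)$ on a set $S\cup\{i\}$, with $i\notin S$, is $n^{-1/2}\hat g_S(X_i)$. Therefore
\begin{equation}\label{eq:risk}
V(A)=n^{-1/2}\sum_{i\in A}\ \sum_{S\subset A\setminus\{i\}}\frac{\hat g_S(X_i)}{|S|+1}.
\end{equation}
By Lemma~\ref{lem:moments}(i), $\Var V(A)\le\EE\|g\|^2$, and the terms with $|S|>D$ have total variance at most $\EE\|g\|^2/(D+2)$. When $H_4$ is not assumed the risks do not appear, and we take $g=0$ in Lemma~\ref{lem:core}.

\subsection{Proof of Theorem~\ref{thm:iff}}

Clearly (c) implies (b).

\begin{proof}[Proof that (a) implies (c), and of the last assertion]
Let $W^*$ be a fixed linear combination of the errors $H(A,B)$ and the risks $V(A)$ of a regular family, whose cells have size at least $\eta n$. Fix $D$. The terms of $W^*$ with $|S|\le D$ form a variable $W$ as in Lemma~\ref{lem:core}. By \eqref{eq:risk}, the remaining risk terms are $O(D^{-1/2})$ in $L^2$.

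Cut each cell into $N$ blocks. What remains of $H(A,B)$ is the sum of the block components $\xi_{j,U}$ of $h^{>D}$ with $F_j\subset B$ and $F(U)\subset A$. These sets $U$ are admissible, because $A$ is a union of blocks. Call $U$ \emph{good} for $A$ if $|U|>D$ and $U$ contains at least two blocks of every cell of $A$.

The components that are not good have total variance at most $\sum_{d>D}w_d\,p_d$, where $p_d$ is the probability that the set of blocks met by a uniform $d$-subset of $A$ is not good. This probability decreases with $d$. The blocks met by $D+1$ points form a good set if the points lie in distinct blocks and each cell of $A$ receives at least two of them. So, for large $n$,
\[
p_d\le p_{D+1}\le\epsilon_D+C_D/N,\qquad \epsilon_D=\eta^{-1}(D+1)(1-\eta)^D .
\]

Let $W_N'$ collect the good components from all the splits, with repeated components merged. In the support of a good component, $j$ is the only block that is alone in its cell. Thus the support determines $(j,U)$, and it has more than $D+1$ elements. Lemma~\ref{lem:core} applies, and letting $N\to\infty$ gives
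\[
\limsup_n\delta(W^*)\le C\bigl(D^{-1/2}+\epsilon_D^{1/2}\bigr),
\]
with $C$ independent of $D$. Now let $D\to\infty$.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
By $H_1$ the overlaps are uniformly integrable. So they concentrate as soon as all their subsequential limits in law are constant.

\emph{Step 1: a matrix inequality.} Consider a regular family of fold errors, with training sets $A^1,\dots,A^J$, and let $F=[n]\setminus\bigcup_jA^j$. Along a subsequence, $|F|/n\to\alpha$, the covariance matrix of the fold errors tends to some $\Sigma$, and the matrix $Q^n_{jl}=\ip{h_{A^j}}{h_{A^l}}$ converges in law to some $Q$. We claim that
\begin{equation}\label{eq:dom}
\alpha Q\preceq\Sigma\quad\text{almost surely.}
\end{equation}
For $\lambda\in\RR^J$, the corresponding combination of the fold errors equals $\mu_n+n^{-1/2}\sum_{i\in F}v(X_i)$, where $v=\sum_j\lambda_jh_{A^j}$ and $(\mu_n,v)$ is independent of $X_F$. By Lemma~\ref{lem:cond}, it converges along a further subsequence to $\mu+(\alpha\lambda^\top Q\lambda)^{1/2}Z$, where $Z\sim\calN(0,1)$ is independent of $(\mu,Q)$. By (b), this limit has law $\calN(0,\lambda^\top\Sigma\lambda)$. Taking the mean of $\cosh(t\,\cdot)$ gives
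\[
\EE e^{t^2\alpha\lambda^\top Q\lambda/2}\le\EE\bigl[\cosh(t\mu)\,e^{t^2\alpha\lambda^\top Q\lambda/2}\bigr]=e^{t^2\lambda^\top\Sigma\lambda/2}.
\]
Letting $t\to\infty$, for $\lambda$ in a countable dense set, proves \eqref{eq:dom}.

\emph{Step 2: equal training sets.} For $J=1$ we have $\alpha=1/K$ and $\Sigma=\EE Q/K$. So \eqref{eq:dom} gives $Q\le\EE Q$ almost surely, and $\|h_A\|^2$ concentrates.

\emph{Step 3: nearby training sets.} Fix $0<\eta<1/(4K)$. Choose integers $t_n\sim\eta n$ such that each power of two divides $t_n$ for all large $n$. For $J\ge4$, take disjoint subsets of $[n]$: a set $E_*$ of size $m-2t_n$, and sets $E_x$ of size $4t_n2^{-J}$ for $x\in\{0,1\}^J$. Put
\[
A^j=E_*\cup\bigcup_{x:\,x_j=1}E_x .
\]
These sets have size $m$ and pairwise intersections of size $m-t_n$. They define a regular family with $\alpha\ge1/(2K)$, and the law of $Q^n$ is invariant under permutations of $[J]$. The matrix $\Sigma$ has equal diagonal entries, bounded by $\bar\sigma^2/K$, and equal off-diagonal entries. By \eqref{eq:dom}, almost surely
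\[
\lambda^\top Q\lambda\le4\bar\sigma^2|\lambda|^2\quad\text{whenever }\textstyle\sum_j\lambda_j=0 .
\]
Take $\lambda_1=0$ and $\lambda_j=Q_{1j}-\frac1{J-1}\sum_{l\ge2}Q_{1l}$ for $j\ge2$. Since $Q\succeq0$ and $Q_{11}\le\bar\sigma^2$,
\[
|\lambda|^2=\sum_j\lambda_jQ_{1j}\le\bigl(Q_{11}\,\lambda^\top Q\lambda\bigr)^{1/2}\le2\bar\sigma^2|\lambda| .
\]
By exchangeability, $\EE(Q_{12}-Q_{13})^2=\frac2{J-2}\EE|\lambda|^2\le\frac{8\bar\sigma^4}{J-2}$. The law of $(Q^n_{jl})_{j,l\le4}$ does not depend on $J$, so $Q^n_{12}-Q^n_{13}\to0$ in probability. By symmetry the same holds for $Q^n_{13}-Q^n_{34}$, and hence for $Q^n_{12}-Q^n_{34}$.

The variable $Y=\arctan Q_{12}^n$ is symmetric in the observations within each of $A^1\cap A^2$, $A^1\setminus A^2$ and $A^2\setminus A^1$. For large $n$, the set $A^3\cup A^4$ omits a fraction at least $\eta/5$ of each of these three sets. So, within each symmetry class of nonconstant Hoeffding components of $Y$, a fraction at least $\eta/5$ is not indexed by subsets of $A^3\cup A^4$. Therefore
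\[
\tfrac\eta5\Var Y\le\EE\bigl(Y-\EE[Y\mid X_{A^3\cup A^4}]\bigr)^2\le\EE\bigl(Y-\arctan Q^n_{34}\bigr)^2\to0 .
\]
Thus the overlap concentrates when $|A\cap A'|=m-t_n$.

\emph{Step 4: all other training sets.} The kernel $e^{-\|v-v'\|^2}$ is positive definite. So $e^{-\|h_A-h_{A'}\|^2}=\ip{\Phi_A}{\Phi_{A'}}$, where $\Phi_A$ is a symmetric function of $X_A$ with values in the unit sphere of a Hilbert space. The Hoeffding decomposition of $\Phi_A$ gives, for $|A\cap A'|=r$,
\[
\EE e^{-\|h_A-h_{A'}\|^2}=\sum_dc_d\binom rd\Big/\binom md,\qquad c_d\ge0,\quad\sum_dc_d=1 .
\]
Pass to a subsequence along which $\sigma_n^2\to\sigma_*^2$, and $c_d\to c_d^*$ and $w_d\to w_d^*$ for every $d$. Whenever $r/m\to\rho<1$, dominated convergence yields
\[
\EE e^{-\|h_A-h_{A'}\|^2}\to\sum_dc_d^*\rho^d,\qquad
e^{-\EE\|h_A-h_{A'}\|^2}\to\exp\Bigl(-2\sigma_*^2+2\sum_dw_d^*\rho^d\Bigr).
\]
Both limits are analytic in $|\rho|<1$. By Steps 2 and 3 they agree on an interval, hence on $[0,1)$. By the equality case of Jensen's inequality, $\|h_A-h_{A'}\|^2$ concentrates whenever $r/m\to\rho<1$. By Step 2, so does $\ip{h_A}{h_{A'}}$. This applies within any subsequence and to any such sequence $r$, which proves (S2).
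\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

Put $T=\sum_kH(A_k,B_k)$ and $\overline V=\frac1K\sum_kV(A_k)$. The two statistics in the theorem are $T$ and $T+\overline V$. Their variances are bounded by Lemma~\ref{lem:moments} and \eqref{eq:risk}. We treat $T+\overline V$; for $T$, omit the risk terms. Along subsequences with $K$ constant the result is contained in Theorem~\ref{thm:iff}, so we assume that $K\to\infty$. We may also assume that $w_d\to w_d^*$ for every $d$.

\medskip\noindent\emph{Step 1: low degrees.} For fixed $D$ let
\[
W_D=n^{-1/2}\sum_{i\in[n]}\ \sum_{S\subset[n]\setminus\{i\},\,|S|\le D}\Bigl(\hat h_S(X_i)+\frac{\hat g_S(X_i)}{|S|+1}\Bigr).
\]
This is a symmetric function of $X_1,\dots,X_n$. It is asymptotically normal by Lemma~\ref{lem:core}, applied with one cell and $W_N'=0$.

The part of $T$ with $|S|\le D$ lacks only the sets $S$ that meet the fold of $i$, of which there are at most $bn^{|S|-1}$ of each size. In $\overline V$, the coefficient of $n^{-1/2}\hat g_S(X_i)$ is within $1/K$ of $1/(|S|+1)$. By Lemma~\ref{lem:moments}(i), the part of $T+\overline V$ with $|S|\le D$ therefore differs from $W_D$ by $o(1)$ in $L^2$.

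Now let $D=D_n\to\infty$ so slowly that these two conclusions persist and that $\sum_{d\le D_n}|w_d-w_d^*|\to0$. Put $u=h^{>D_n}$. For fixed $D'$ we have $\limsup_n\EE\|u-h^{>D'}\|^2\le\sum_{d>D'}w_d^*$. So $u$ is self-averaging, by Lemma~\ref{lem:closure} and approximation. By $H_3$,
\[
\epsilon_n:=\sum_{d>D_n}d\,e^{-d/K}w_d\to0 .
\]
Using \eqref{eq:risk} for the remaining risk terms, we obtain
\[
T+\overline V=W_{D_n}+K^{-1/2}\sum_{k\le K}Z_k+o_{L^2}(1),\qquad Z_k=b^{-1/2}\sum_{i\in B_k}u_{A_k}(X_i).
\]
The first two terms are orthogonal. We may assume that $\EE\|u_A\|^2\to s^2$. By Lemma~\ref{lem:moments}(iii), the variance of the second term then tends to $s^2$. If $b$ is bounded, then $d\le m\le bK$ gives $\EE\|u_A\|^2\le e^b\epsilon_n\to0$, and we are done. So assume that $b\to\infty$.

\medskip\noindent\emph{Step 2: the $Z_k$ are almost martingale differences.} Let $\calG_k$ be the $\sigma$-field generated by the functions of $X_1,\dots,X_n$ that are symmetric in the observations of $B_{k+1}\cup\dots\cup B_K$. These $\sigma$-fields increase. The variable $W_{D_n}$ is $\calG_0$-measurable, and $Z_k$ is $\calG_k$-measurable.

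Let $\ell=K-k+1\ge2$, and let $B,B'$ be independent uniform $b$-subsets of $B_k\cup\dots\cup B_K$. Then
\[
\EE[Z_k\mid\calG_{k-1}]=b^{-1/2}\sum_{i,S}\PP(i\in B,\ S\cap B=\emptyset)\,\hat u_S(X_i).
\]
The square of this probability is $\PP(i\in B\cap B',\ S\cap(B\cup B')=\emptyset)$. With $J=|B\cap B'|$, the complement of $B\cup B'$ in $[n]$ has $m-b+J$ elements. So Lemma~\ref{lem:moments}(i) gives
\[
\bigl\|\EE[Z_k\mid\calG_{k-1}]\bigr\|_2^2\le\frac1b\sum_{d>D_n}(d+1)\,w_d\,\EE\bigl[J\,e^{-d(b-J)/m}\bigr].
\]
We have $\EE J=b/\ell$. The size-biased version of $J$ is $1+J'$, where $J'$ is hypergeometric with mean at most $b/\ell$. Its moment generating function is at most the binomial one \cite[Theorem~4]{Hoe}, so $\EE e^{\theta J'}\le e^{2\theta b/\ell}$ for $0\le\theta\le1$. Taking $\theta=d/m$ and using $b/m\ge1/K$,
\[
\bigl\|\EE[Z_k\mid\calG_{k-1}]\bigr\|_2^2\le\frac{2e}\ell\sum_{d>D_n}d\,w_d\exp\Bigl(-\frac dK\Bigl(1-\frac2\ell\Bigr)\Bigr).
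\]
Fix $\eta\in(0,1)$ and let $k\le(1-\eta)K$, so that $\ell\ge\eta K\ge4$ for large $n$. The terms with $d\le K^2$ sum to at most $e^{2/\eta}\epsilon_n$. The others sum to at most $\bar\sigma^2K^2e^{-K/2}$. Hence
\begin{equation}\label{eq:drift}
\max_{k\le(1-\eta)K}\bigl\|\EE[Z_k\mid\calG_{k-1}]\bigr\|_2=o(K^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 3: a law of large numbers.} By Lemma~\ref{lem:cond}, $Z_1\to\calN(0,s^2)$ in law, and $\EE Z_1^2\to s^2$. So $Z_1^2$ is uniformly integrable. We claim that $\Cov(\psi(Z_1),\psi(Z_2))\to0$ for every bounded Lipschitz function $\psi$.

Take $F\subset B_2$ of size $\lceil\epsilon b\rceil$, where $0<\epsilon<1$. Deleting the test points in $F$ changes $Z_2$ by $O(\sqrt\epsilon)$ in $L^2$, and leaves a variable that does not depend on $X_F$. It is therefore enough to show, for each $\epsilon$, that
\[
\Var\EE\bigl[\psi(Z_1)\mid X_{[n]\setminus F}\bigr]=\Cov\bigl(\psi(Z_1),\psi(\tilde Z_1)\bigr)\to0,
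\]
where $\tilde Z_1$ is $Z_1$ with $X_F$ resampled. By (S2) and Lemma~\ref{lem:cond}, the pair $(Z_1,\tilde Z_1)$ is asymptotically normal. By Lemma~\ref{lem:moments}(ii), its covariance is nonnegative and at most
\[
\sum_{d>D_n}w_d\,e^{-\epsilon d/K}\le e^L\epsilon_n+\bar\sigma^2e^{-\epsilon L}\quad\text{for every }L>0,
\]
as one sees by splitting the sum at $d=LK$. So this covariance tends to zero, and the claim follows.

The $Z_k$ are exchangeable. Taking $\psi(z)=\min(z^2,L)$ and using uniform integrability, we conclude that $K^{-1}\sum_{k\le(1-\eta)K}Z_k^2\to(1-\eta)s^2$ in probability.

\medskip\noindent\emph{Step 4: conclusion.} For $k\le(1-\eta)K$ let $\xi_k=K^{-1/2}(Z_k-\EE[Z_k\mid\calG_{k-1}])$. By Step 3 and \eqref{eq:drift}, $\EE\max_k\xi_k^2\to0$ and $\sum_k\xi_k^2\to(1-\eta)s^2$ in probability. Applying \eqref{eq:mixing} to the real and imaginary parts of $e^{\ii tW_{D_n}}$ gives
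\[
\EE e^{\ii t(W_{D_n}+\sum_k\xi_k)}=\EE\bigl[e^{\ii tW_{D_n}}\bigr]\,e^{-t^2(1-\eta)s^2/2}+o(1).
\]
By \eqref{eq:drift} and Lemma~\ref{lem:moments}(iii), the difference $K^{-1/2}\sum_{k\le K}Z_k-\sum_k\xi_k$ has mean square at most $\eta s^2+o(1)$. Since $\Var(T+\overline V)=\Var W_{D_n}+s^2+o(1)$, letting $\eta\to0$ shows that $\delta(t(T+\overline V))\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:variance}}

By $H_1$ and the law of large numbers given the training set, the sample variance in fold $k$ is $\|h_{A_k}\|^2+o_P(1)$. By $H_2$, $\hat\sigma^2-\sigma_n^2\to0$ in probability.

For $r\le m-b/3$ and large $n$, the formula for $\kappa$ in Lemma~\ref{lem:moments}(ii) gives
\begin{equation}\label{eq:kappa}
|m\kappa(r)|\le C_K\bar\sigma^2,\qquad |m\kappa(r+1)-m\kappa(r)|\le C_K\bar\sigma^2/n .
\end{equation}
For the second bound we use $\binom r{d-2}/\binom{m-1}{d-1}\le\frac{d-1}{m-1}\bigl(1-\frac1{4K}\bigr)^{d-2}$.

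In $\EE\Delta_1\Delta_2$, a product of two errors has nonzero mean only if each test set lies in the other training set. There are four such products, all with a positive sign. Since $|I_1\cap I_2|=m-b+2s$,
\[
\frac{mn}{4s^2}\,\EE\Delta_1\Delta_2=m\kappa(m-b+2s),
\]
and by \eqref{eq:kappa} this is within $C_K\bar\sigma^2\eta$ of $\tau_n$.

Now condition on the $M$ random choices. With probability tending to one, the splits involved form a regular family. Each contrast is a signed sum of two differences of the form $H(A,F)-H(A,F')$. Let $(A',B')$ be a split from another repetition. By Lemma~\ref{lem:moments}(ii), the covariance of such a difference with $H(A',B')$ is
\[
\frac{|F\cap B'|-|F'\cap B'|}n\,q(r)+\frac{(|F\cap A'|-|F'\cap A'|)\,|B'\cap A|}n\,\kappa(r),\qquad r=|A\cap A'| .
\]
The two differences of cardinalities are $O_P(\sqrt n)$, and $r=m^2/n+O_P(\sqrt n)$ with $m^2/n\le m-b/2$. By \eqref{eq:kappa} the covariance is $O_P(n^{-1/2})$.

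By Theorem~\ref{thm:iff}, the $M$ pairs $(\Delta_1^{(l)},\Delta_2^{(l)})$ therefore converge along subsequences to i.i.d.\ normal pairs, with variances at most $16\eta\bar\sigma^2$. In the limit, $\hat S^2-\hat\sigma^2$ is an average of $M$ i.i.d.\ variables with bias at most $C_K\bar\sigma^2\eta$ and variance at most $C\bar\sigma^4/\eta^2$. Chebyshev's inequality completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:erm}}

Let $\Psi_A$ be the objective. Comparing with $\theta=0$ gives $\frac\lambda2|\hat\theta_A|^2\le\frac1m\sum_{i\in A}\ell(y_i,0)$. So $\hat\theta_A$ and $z_0^\top\hat\theta_A$ are bounded in $L^8$, and the loss is bounded in $L^4$. This gives $H_1$. It also shows, in both cases, that $\phi(y_0,z_0^\top\hat\theta_A)$ can be approximated in $L^2$, uniformly for large $n$, by replacing $\phi$ with a bounded Lipschitz function. We may therefore assume that $\phi$ is bounded and Lipschitz.

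The overlap is $Q=\psi(\hat\theta_A,\hat\theta_{A'})$, where
\[
\psi(\theta,\theta')=\Cov\bigl(\phi(y_0,z_0^\top\theta),\,\phi(y_0,z_0^\top\theta')\bigr).
\]
The function $\psi$ is bounded and Lipschitz, with constants that do not depend on $n$. For $0\le t\le1$ define
\[
F(t)=\min_{\theta,\theta'}\bigl\{\Psi_A(\theta)+\Psi_{A'}(\theta')+t\,\psi(\theta,\theta')\bigr\}.
\]
Evaluating at $(\hat\theta_A,\hat\theta_{A'})$ gives an upper bound on $F(t)$. The inequality $\Psi_A(\theta)\ge\Psi_A(\hat\theta_A)+\frac\lambda2|\theta-\hat\theta_A|^2$ and the Lipschitz property give a lower bound. Together,
\[
tQ-Ct^2\le F(t)-F(0)\le tQ .
\]
Let $F_i(t)$ be the same minimum with the terms involving $X_i$ deleted, and let $(\theta_i,\theta_i')$ be a measurable minimizer of that problem. It is independent of $X_i$, and comparison with zero bounds it in $L^4$. Moreover,
\[
0\le F(t)-F_i(t)\le\frac1m\bigl(\ell(y_i,z_i^\top\theta_i)+\ell(y_i,z_i^\top\theta_i')\bigr).
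\]
By the Efron--Stein inequality, $\Var F(t)\le\sum_i\EE(F(t)-F_i(t))^2\le C/n$. Hence $(\Var Q)^{1/2}\le C(t^{-1}n^{-1/2}+t)$, uniformly in $A$ and $A'$. Taking $t=n^{-1/4}$ proves $H_2$. \qed

\subsection{Proof of Proposition~\ref{prop:ridge}}

Hypotheses $H_0$--$H_2$ follow from Proposition~\ref{prop:erm}. Below, $O(\cdot)$ denotes a bound in every $L^q$. For $|A|\le m$, let $\hat\theta_A$ be the ridge solution with the normalization $1/m$, and put $\nu=(-\hat\theta_A,1)$. Let $M$ be the matrix $(\frac1m\sum_{i\in A}z_iz_i^\top+\lambda I)^{-1}$, padded with a zero row and column. Then $\|M\|_{\mathrm{op}}\le1/\lambda$ and $\nu=O(1)$. The loss at $x=(z,y)$ is $(x^\top\nu)^2$, and the risk is $\nu^\top\Gamma\nu$. By the Sherman--Morrison formula, adding an independent observation $x$ changes $M$ and $\nu$ by
\begin{equation}\label{eq:SM}
-\frac{Mxx^\top M}{m+x^\top Mx}\qquad\text{and}\qquad-\frac{(x^\top\nu)\,Mx}{m+x^\top Mx}=O(n^{-1/2}).
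\end{equation}

\emph{Hypothesis $H_3$.} Suppose that another independent observation $x'$ is added first. Since $x^\top Mx'=O(\sqrt n)$, this changes $Mx$ and $x^\top Mx$ by $O(1)$, and $x^\top\nu$ by $O(n^{-1/2})$. So it changes the increment of $\nu$ in \eqref{eq:SM} by $O(1/n)$. Thus the first differences of $\nu$ are $O(n^{-1/2})$ and its second differences are $O(1/n)$. The loss is quadratic in $\nu$, so its second differences at an independent test point are $O(1/n)$. Remark~\ref{rem:stable} gives $H_3$.

\emph{Hypothesis $H_4$.} For $|A|=m-1$, \eqref{eq:SM} shows that $g_A$ is the centered version of
\[
x\mapsto-\frac{2n}{m+x^\top Mx}\,(x^\top\nu)(x^\top M\Gamma\nu)+\frac{n\,x^\top M\Gamma Mx}{(m+x^\top Mx)^2}\,(x^\top\nu)^2 .
\]
The two Gaussian quadratic forms are within $O(\sqrt n)$ of $\tr(M\Gamma)$ and $\tr(M\Gamma M\Gamma)$. Replacing an observation changes $M$ by a matrix of rank at most two and bounded norm, and so changes these traces by a bounded amount. By the bounded differences inequality they are within $O(\sqrt n)$ of their means. Hence, up to $O(n^{-1/2})$,
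\[
g_A(x)=(x^\top\nu)(x^\top\tilde\nu)-\nu^\top\Gamma\tilde\nu,\qquad \tilde\nu=a_1M\Gamma\nu+a_2\nu,
\]
with $a_1,a_2$ deterministic and bounded. The profile on the right is bounded in $L^4$. By Isserlis' formula its overlap is
\[
(\nu^\top\Gamma\nu')(\tilde\nu^\top\Gamma\tilde\nu')+(\nu^\top\Gamma\tilde\nu')(\tilde\nu^\top\Gamma\nu'),
\]
where the primes refer to $A'$.

Write the data matrix of $A\cup A'$ as $\mathsf G\Gamma^{1/2}$, where $\mathsf G$ has independent standard normal entries. Let $\hat\Gamma=\frac1m\sum_{i\in A}X_iX_i^\top$ and let $e$ be the last basis vector. Then $\nu=e-M\hat\Gamma e$ and $dM=-M\,d\hat\Gamma\,M$, and $\|d\hat\Gamma\|_{\mathrm{op}}\le Cn^{-1}\|\mathsf G\|_{\mathrm{op}}\|d\mathsf G\|_{\mathrm F}$. So the gradient of the overlap with respect to $\mathsf G$ has norm at most $n^{-1/2}$ times a fixed polynomial in $\|\mathsf G\|_{\mathrm{op}}/\sqrt n$. Since $p\le Cn$, this ratio is $O(1)$. By the Gaussian Poincar\'e inequality the overlap has variance $O(1/n)$, and $H_4$ follows by approximation. \qed

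\subsection{Proof of Proposition~\ref{prop:counter}}

The risk is zero, and $h_A(x)$ is within $a$ of $x^{(1)}$ in $L^2$. This gives $H_1$, $H_2$ and $H_4$. Let $Z_k=b^{-1/2}\sum_{i\in B_k}X_i^{(2)}$, $G=K^{-1/2}\sum_kZ_k$ and $s=\omega/\sqrt K$. Then
\[
\sqrt n\,\Rcv=n^{-1/2}\sum_{i\le n}X_i^{(1)}+\operatorname{Im}\Bigl(e^{\ii\omega G}\,\frac a{\sqrt K}\sum_{k\le K}Z_ke^{-\ii sZ_k}\Bigr).
\]
The $Z_k$ are independent standard normal variables, and $\EE Z_ke^{-\ii sZ_k}=-\ii se^{-s^2/2}$. So $aK^{-1/2}\sum_kZ_ke^{-\ii sZ_k}$ has variance at most $a^2\to0$ and mean $-\ii a\omega e^{-s^2/2}\to-\ii$. The second term in the display is therefore $-\cos(\omega G)+o_P(1)$. It is independent of the first term, and $\omega G$ is asymptotically uniform modulo $2\pi$. The limit is not normal, because its characteristic function is $e^{-t^2/2}$ times the Bessel function $J_0(t)$, which has real zeros.

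Put $\pi_n=1-e^{-\omega^2/n}$. The variable $e^{\ii\omega f(X_A)}$ is a product of $m$ independent factors of modulus one and variance $\pi_n$. Hence $w_d\le a^2\binom md\pi_n^d(1-\pi_n)^{m-d}$ for $d\ge1$. For $c\ge0$ it follows that
\[
\sum_dd\,e^{-cd/K}w_d\le a^2\omega^2\exp\bigl(-(m-1)\pi_n(1-e^{-c/K})\bigr).
\]
Taking $c=0$ gives (i). In case (ii) we have $(m-1)\pi_n\sim\omega^2$, so the bound is $K^{(1-c)/2+o(1)}$. \qed

\end{document}
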